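\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\slr{\widetilde{SL(2,\mathbb{R})}}
\def\hr{\mathbb{H}^2 \times \mathbb{R}}

\title{Short Proofs for Asymptotically CAT(0) Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Kar's theorem that all asymptotic cones of a geodesic
space are CAT(0) exactly when its triangles are CAT(0) up to a sublinear error.
We also shorten the proofs of her theorems on finite subgroups and on $\slr$,
correcting a constant along the way.
\end{abstract}

\section{Introduction}

Two notions of curvature dominate the geometric study of infinite groups. The
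CAT(0) inequality constrains triangles of every size, while Gromov
hyperbolicity ignores everything below a fixed scale. They leave a common trace
at infinity: the asymptotic cones of a CAT(0) space are CAT(0), and those of a
hyperbolic space are $\mathbb{R}$-trees. Kar \cite{Kar} turned this common
feature into a definition.

\begin{definition}
A space is asymptotically CAT(0) when each of its asymptotic cones is CAT(0). A
group is asymptotically CAT(0) when it has a geometric action, that is, a proper
and cocompact isometric action, on a geodesic space of this kind.
\end{definition}

The class has since proved useful. Zaremsky \cite{Z} showed that these groups
act geometrically on contractible complexes. Durham, Minsky and Sisto \cite{DMS}
put asymptotically CAT(0) metrics, in a roughly geodesic sense, on mapping class
groups and many other hierarchically hyperbolic groups. Such work proceeds from
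the metric characterization below, which we regard as the main theorem of
\cite{Kar}. We keep Kar's lettering; numbered references are to the version of
her paper dated November 2009.

\medskip
\noindent\textbf{Theorem A.} \textit{(Theorem \ref{metric}) All asymptotic cones
of a geodesic space are CAT(0) precisely when, for some sublinear function $f$,
every triangle with vertices in a ball of radius $r$ satisfies the CAT(0)
inequality up to the error $f(r)$.}
\medskip

To show that the cones are CAT(0), Kar first extends the coarse inequality from
triangles to quadrilaterals, in a lemma whose proof is left to the reader. She
then relies on the four-point criterion for CAT(0) spaces. Buckley and Falk
\cite{BF} follow the same route for constant errors, and prove the quadrilateral
lemma by a case analysis involving Alexandrov's lemma.

Our proof needs no quadrilaterals, and nothing about CAT(0) spaces beyond their
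definition. Both implications come from one identity: the error in the CAT(0)
inequality commutes with ultralimits. The only further point is that every
geodesic of the cone is a limit of geodesics, and a degenerate triangle shows
this. That device is familiar for ultralimits of genuine CAT(0) spaces; see
Kleiner and Leeb \cite[\S 2.4]{KL}. The argument by contradiction in the other
implication is Kar's.

The principal application of Theorem A in \cite{Kar} concerns torsion.

\medskip
\noindent\textbf{Theorem B.} \textit{(Theorem \ref{finite}) The finite subgroups
of an asymptotically CAT(0) group fall into finitely many conjugacy classes.}
\medskip

The original proof iterates sets of circumcentres and estimates their diameters.
We use midpoints instead. The estimate we need, that the intersection of two
balls lies in a smaller ball about the midpoint of their centres, is the one
applied to Vietoris--Rips complexes in \cite{Z} and by Varisco and Zaremsky
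\cite{VZ}. Applied twice, it shrinks an orbit directly.

Finally we turn to Kar's principal example.

\medskip
\noindent\textbf{Theorem E.} \textit{(Theorem \ref{slr} and Corollary
\ref{cones}) With the Sasaki metric, $\slr$ is $(1,\sqrt2\pi)$-quasi-isometric
to $\hr$. Its asymptotic cones are therefore isometric to the $\ell^2$-product
of the infinitely branching homogeneous $\mathbb{R}$-tree with a line, and its
cocompact lattices are asymptotically CAT(0).}
\medskip

The second sentence is Theorem E of \cite{Kar}. It is deduced there from
Sasaki's classification of geodesics \cite{S}, by way of a
$(1,\pi)$-quasi-isometry \cite[Theorem 23]{Kar}. This intermediate statement
needs correction. The fibre coordinate must be divided by $\sqrt2$, and no map
achieves a constant below $\sqrt2\pi$ (Proposition \ref{sharp}). Our proof
completes a square for the lower bound and lifts a circular arc for the upper
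bound. The lifts are Sasaki's geodesics, but their classification is not used.

The combination theorems of \cite{Kar}, her Theorems C and D, are not considered
here.

\section{Asymptotic Cones and Quasi-isometries}\label{prelim}

\noindent\textbf{Notation.} Let $X$ be a metric space. Choose a non-principal
ultrafilter $\omega$ on $\mathbb{N}$, positive numbers $a_n\to\infty$ and base
points $o_n\in X$. A sequence $(x_n)$ is \emph{admissible} if $d(x_n,o_n)/a_n$
is bounded. The asymptotic cone $X_\omega$ consists of the admissible sequences,
with distance $\lim_\omega d(x_n,y_n)/a_n$ and with sequences at distance zero
identified. We write $[x_n]$ for the class of $(x_n)$. Balls are closed.

\medskip
\noindent\textbf{Limit triangles.} Geodesics in a metric space are parametrized
by $[0,1]$ at constant speed, possibly zero. If $\gamma_n$ joins $x_n$ to $y_n$
and both sequences are admissible, then $\gamma(t)=[\gamma_n(t)]$ satisfies
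\[ d(\gamma(s),\gamma(t))=|s-t|\,d([x_n],[y_n]). \]
Thus $\gamma$ is a geodesic, which we call the \emph{limit} of the $\gamma_n$.
In particular, the cones of a geodesic space are geodesic. Note that
$[\gamma_n(t_n)]=\gamma(\lim_\omega t_n)$ for any $t_n\in[0,1]$. Taking limits
side by side, geodesic triangles $\Delta_n$ with admissible vertices yield a
\emph{limit triangle} $\Delta_\omega$ in $X_\omega$.

\medskip
\noindent\textbf{Quasi-isometries.} A map $F:X\to Y$ is a
$(1,\epsilon)$-quasi-isometry if it changes distances by at most $\epsilon$ and
some bounded neighbourhood of its image is all of $Y$. Since
$\epsilon/a_n\to0$, the rule $[x_n]\mapsto[F(x_n)]$ is then an isometry from
$X_\omega$ onto the cone of $Y$ with base points $F(o_n)$.

\section{Asymptotically CAT(0) Geodesic Spaces}

A point $p$ of a geodesic triangle $\Delta$ is specified by a side and a
parameter. Let $\bar\Delta$ be a Euclidean triangle, possibly degenerate, with
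the same side lengths. The comparison point $\bar p\in\bar\Delta$ is the point
with the same side and parameter as $p$.

\begin{definition}
The defect of $\Delta$ is the non-negative number
\[ \delta(\Delta)=\max_{p,q\in\Delta}\bigl(d(p,q)-|\bar p-\bar q|\bigr). \]
A ball is called $\delta$-CAT(0) if every geodesic triangle with vertices in it
has defect at most $\delta$. The sides may leave the ball.
\end{definition}

By definition, a geodesic space is CAT(0) when all its triangles have defect
zero.

\begin{lemma}\label{defect}
Every limit triangle satisfies
$\delta(\Delta_\omega)=\lim_\omega\delta(\Delta_n)/a_n$.
\end{lemma}

\begin{proof}
Place each $\bar\Delta_n$ with a vertex at the origin. The vertices of
$\bar\Delta_n/a_n$ are bounded, and their $\omega$-limits span a comparison
triangle for $\Delta_\omega$. Let $p_n,q_n\in\Delta_n$. Along $\omega$, their
sides are constant and their parameters converge. So they determine points
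$p,q\in\Delta_\omega$ with
\[ d(p,q)-|\bar p-\bar q|
   =\lim_\omega\frac{d(p_n,q_n)-|\bar p_n-\bar q_n|}{a_n}. \]
Every pair $p,q$ arises in this way, from constant sides and parameters, which
gives $\leq$. Choosing $p_n,q_n$ to realize $\delta(\Delta_n)$ gives $\geq$.
\end{proof}

\begin{theorem}\label{metric}
For a geodesic space $X$, the following are equivalent.
\begin{enumerate}
\item Every asymptotic cone of $X$ is CAT(0).
\item There is a function $f:\mathbb{R}_+\to\mathbb{R}_+$, with $f(r)/r\to0$ as
$r\to\infty$, such that each ball of radius $r$ in $X$ is $f(r)$-CAT(0).
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2) and fix a cone $X_\omega$. If the triangles $\Delta_n$ have
admissible vertices, these lie in $B(o_n,Ra_n)$ for some fixed $R>0$. Lemma
\ref{defect} gives $\delta(\Delta_\omega)\leq\lim_\omega f(Ra_n)/a_n=0$. It
remains to see that every triangle in $X_\omega$ is a limit triangle.

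Let $c$ be a geodesic from $[x_n]$ to $[y_n]$. Choose any geodesics $\gamma_n$
from $x_n$ to $y_n$, with limit $\gamma$. Given $t$, write $c(t)=[z_n]$ and
complete $\gamma_n$ to a triangle with third vertex $z_n$. The limit triangle
has defect zero. Its comparison triangle is a segment, on which the vertex
$c(t)$ and the point $\gamma(t)$ have the same comparison point. Hence
$c(t)=\gamma(t)$, and so $c=\gamma$. Applying this to the three sides of a
triangle proves (1).

Now assume (1). Let $f(r)$ be the supremum of the defects of triangles with
vertices in a ball of radius $r$; it is at most $3r$. If $f$ is not sublinear,
there are $\epsilon>0$, radii $a_n\to\infty$ and triangles $\Delta_n$ with
vertices in balls $B(o_n,a_n)$ such that $\delta(\Delta_n)\geq\epsilon a_n$.
In a cone formed with these $a_n$ and $o_n$, Lemma \ref{defect} gives
$\delta(\Delta_\omega)\geq\epsilon$, contrary to (1).
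\end{proof}

\section{Finite Subgroups of Asymptotically CAT(0) Groups}

\begin{theorem}\label{finite}
Let $X$ be an asymptotically CAT(0) geodesic space. There is $R$ such that every
finite group of isometries of $X$ has an orbit of diameter less than $R$.
Consequently, a group $G$ acting geometrically on $X$ has only finitely many
finite subgroups up to conjugacy.
\end{theorem}

\begin{proof}
Take $f$ from Theorem \ref{metric}, and choose $R>0$ so that $f(D)\leq D/30$ for
all $D\geq R$. Let $H$ be finite, and suppose that an orbit has diameter
$D\geq R$, realized by points $x$ and $y$. Let $m$ be the midpoint of a geodesic
joining them. The Euclidean formula for the length of a median gives
\begin{equation}\label{lens}
z\in B(x,D)\cap B(y,D)\quad\Longrightarrow\quad
d(z,m)\leq\tfrac{\sqrt3}{2}D+f(D)\leq\tfrac{9}{10}D .
\end{equation}
By \eqref{lens}, the orbit of $x$ lies in $B(m,D)$. Being $H$-invariant, it also
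lies in $B(hm,D)$ for every $h\in H$. So \eqref{lens} applies to $z=hm$, and the
orbit $Hm$ has diameter at most $9D/10$. After finitely many such steps the
diameter is less than $R$.

Fix a ball $B(o,b)$ whose $G$-translates cover $X$. Each finite subgroup of $G$
has a conjugate for which some point of $B(o,b)$ has an orbit of diameter less
than $R$. This conjugate lies in $\{g\in G: d(o,go)\leq R+2b\}$. That set is
finite, because the action is proper and a geodesic space with a geometric action
is proper \cite[I.8.4(1) and I.3.7]{BH}.
\end{proof}

\section{The Geometry of $\slr$}

\subsection{The Sasaki Metric in Coordinates}

Let $\mathbb{H}^2$ be the upper half plane with $ds^2=(dx^2+dy^2)/y^2$. We
identify $\slr$ with the universal cover of the unit tangent bundle of
$\mathbb{H}^2$; see \cite[\S4]{Scott}. It has coordinates $(x,y,\phi)$, where
$\phi\in\mathbb{R}$ is the Euclidean direction angle of the vector. The frame
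$(y\partial_x,y\partial_y)$ has connection form $dx/y$. Hence the rotation of a
unit vector relative to a parallel one is measured by
\[ \alpha=d\phi+\frac{dx}{y}, \]
and the Sasaki metric is $ds^2+\alpha^2$. Left translations cover the
orientation-preserving isometries of $\mathbb{H}^2$, and they preserve both
$\alpha$ and the metric. Completing a square, we find
\begin{equation}\label{square}
ds^2+\alpha^2=\Bigl(\frac{dy}{y}\Bigr)^2+\frac{d\phi^2}{2}
+\frac12\Bigl(d\phi+\frac{2\,dx}{y}\Bigr)^2 .
\end{equation}

\subsection{Circular Arcs in $\mathbb{H}^2$}

\noindent\textbf{Convention.} An \emph{arc} is an oriented simple arc of a
Euclidean circle or line, contained in $\mathbb{H}^2$. We write $L$ for its
hyperbolic length, $k$ for its signed Euclidean curvature, $\sigma$ for its
direction angle, and $\tau\in(-2\pi,2\pi)$ for the total change of $\sigma$.

\medskip
The signed geodesic curvature $\kappa$ of an arc is given by
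$\kappa\,ds=d\sigma+dx/y$. Since $d\sigma=ky\,ds$, $dx=y\cos\sigma\,ds$ and
$dy=y\sin\sigma\,ds$, we see that $\kappa=ky+\cos\sigma$ and that $\kappa$ is
constant. Therefore
\begin{equation}\label{turn}
\int\frac{dx}{y}=\kappa L-\tau .
\end{equation}
For a hyperbolic geodesic segment, $\kappa=0$ and $|\tau|<\pi$.

\begin{lemma}\label{arcs}
Let $p,q\in\mathbb{H}^2$ have different $y$-coordinates. Every arc from $p$ to
$q$ satisfies $(1-\kappa^2)L^2\leq d(p,q)^2$. As the arc varies, the quantity
$\tau-2\kappa L$ takes every real value.
\end{lemma}

\begin{proof}
For the inequality we may assume $|\kappa|<1$. A circle missing the real axis
has $|\kappa|=|k|y+1>1$, as one sees at its lowest point. So the circle or line
carrying our arc has an ideal point. Send this point to $\infty$ by an
orientation-preserving isometry. The arc becomes straight, so that
$\kappa=\cos\sigma$ and $L|\sin\sigma|=|\int dy/y|\leq d(p,q)$.

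For the second claim, start from the straight segment $pq$ and bend it by
increasing $\tau$. As the line $pq$ is not horizontal, the arc eventually
becomes tangent to the real axis. As it approaches this position, $L\to\infty$
and $\kappa\to1$; the latter is seen by evaluating $ky+\cos\sigma$ at the point
of tangency. Decreasing $\tau$ instead gives $L\to\infty$ and $\kappa\to-1$.
Since $\tau$ is bounded, the intermediate value theorem applies.
\end{proof}

\subsection{The Asymptotic Cones}

\begin{theorem}\label{slr}
The bijection $F:\slr\to\hr$ given by $F(x,y,\phi)=((x,y),\phi/\sqrt2)$
satisfies
\[ -\frac{\pi}{\sqrt2}\ \leq\ d(P,Q)-d(F(P),F(Q))\ \leq\ \sqrt2\pi \]
for all $P$ and $Q$.
\end{theorem}

\begin{proof}
Let $p,q\in\mathbb{H}^2$ lie below $P,Q$. Put $\rho=d(p,q)$ and
$\Phi=\phi(Q)-\phi(P)$. The distance between $F(P)$ and $F(Q)$ is
$D=\sqrt{\rho^2+\Phi^2/2}$.

\medskip\noindent\textbf{Lower bound.} Let
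$\theta=\Phi+\int_{[pq]}dx/y$. By \eqref{turn}, $|\theta-\Phi|<\pi$. Now
$\theta$ is the integral of $\alpha$ along any path from $P$ to $Q$ over the
geodesic $[pq]$, so left translations do not change it. Translate so that $[pq]$
is vertical. Then $\log y$ changes by $\pm\rho$ between the two points, and
$\phi$ changes by $\theta$. By \eqref{square}, the map
$(\log y,\phi/\sqrt2)$ to the Euclidean plane does not increase distances. Hence
\[ d(P,Q)\geq\sqrt{\rho^2+\theta^2/2}\geq D-\pi/\sqrt2 . \]

\noindent\textbf{Upper bound.} By continuity we may assume that $p$ and $q$ have
different $y$-coordinates. Lemma \ref{arcs} supplies an arc from $p$ to $q$ with
$\tau-2\kappa L=\Phi$. Lift it, starting at $P$, so that $\alpha=-\kappa\,ds$.
By \eqref{turn}, $\phi$ changes by $-\kappa L-(\kappa L-\tau)=\Phi$, so the lift
ends at $Q$. Its squared length is
\[ (1+\kappa^2)L^2=(1-\kappa^2)L^2+2\kappa^2L^2
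   \leq\rho^2+\frac{(\Phi-\tau)^2}{2}. \]
Hence $d(P,Q)\leq D+|\tau|/\sqrt2\leq D+\sqrt2\pi$.
\end{proof}

\begin{corollary}\label{cones}
Each asymptotic cone of $\slr$ is isometric to the $\ell^2$-product
$T\times\mathbb{R}$, where $T$ is the complete $\mathbb{R}$-tree with continuum
many branches at every point. In particular, cocompact lattices in $\slr$ are
asymptotically CAT(0).
\end{corollary}

\begin{proof}
By Section \ref{prelim}, $F$ induces isometries of cones. Cones commute with
$\ell^2$-products, and every asymptotic cone of $\mathbb{H}^2$ is isometric to
$T$ \cite{DP}. The product $T\times\mathbb{R}$ is CAT(0), and a cocompact lattice
acts geometrically on $\slr$ by left translations.
\end{proof}

\subsection{The Additive Constant}

The proofs of Theorems A, B and E are now complete. This subsection only
explains why the constant in Theorem \ref{slr} differs from that in \cite{Kar}.

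The argument there bounds by $\pi$ the rotation produced by parallel transport
along the projection of a geodesic. On the universal cover this rotation is
unbounded. By \eqref{square}, the curve $(x,1,-2x)$, $0\leq x\leq a$, is a
shortest path, and parallel transport along its projection changes $\phi$ by
$-a$. The path has length $\sqrt2a$, although the fibre coordinates of its ends
differ by $2a$.

\begin{proposition}\label{sharp}
If $\Psi:\slr\to\hr$ is a $(1,\epsilon)$-quasi-isometry, then
$\epsilon\geq\sqrt2\pi$.
\end{proposition}

\begin{proof}
We use two published facts.
\begin{itemize}
\item A simple closed curve of length $L$ in $\mathbb{H}^2$ enclosing area $A$
satisfies $L^2\geq A^2+4\pi A$ \cite{O}. This extends to any piecewise smooth
closed curve, with $A=|\oint dx/y|$. Indeed, one approximates the curve by a
generic polygon, cuts that into simple loops, and notes that
$\sqrt{A^2+4\pi A}$ is increasing and subadditive.
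\item Under a quasi-isometry of $\hr$, the image of each line
$\{p\}\times\mathbb{R}$ has bounded projection to $\mathbb{H}^2$
\cite[Theorem 1.1.2]{KL}.
\end{itemize}

Put $P_t=(0,1,\sqrt2t)$ and $u=|t-s|$. A path of length $\ell$ from $P_s$ to
$P_t$ projects to a closed curve. With $L$ and $A$ as above, we have
$\ell^2\geq L^2+(\int\alpha)^2\geq L^2+(\sqrt2u-A)^2$. Therefore
\[ \ell^2+4\pi^2\geq(A+2\pi)^2+(\sqrt2u-A)^2\geq(u+\sqrt2\pi)^2 . \]
Together with Theorem \ref{slr}, this gives $d(P_s,P_t)=u+\sqrt2\pi+o(1)$ as
$u\to\infty$.

Let $h(t)$ be the $\mathbb{R}$-coordinate of $\Psi(P_t)$. The second fact,
applied to $\Psi\circ F^{-1}$, shows that
$d(\Psi(P_s),\Psi(P_t))=|h(t)-h(s)|+o(1)$, uniformly as $u\to\infty$. If
$\epsilon<\sqrt2\pi$, there are thus $\eta,C>0$ such that
\[ u+\eta\leq|h(t)-h(s)|\leq u+C\qquad\text{for all large }u . \]
Fix a large $u>C$. The increments $h((n+1)u)-h(nu)$ all have the same sign, for
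otherwise two consecutive ones would have a sum of absolute value at most
$C<2u$. Hence $n(u+\eta)\leq|h(nu)-h(0)|\leq nu+C$ for every $n\geq1$, which is
impossible.
\end{proof}

\section{A Further Question}

\noindent\textbf{Other metrics on $\slr$.} The proof of Theorem \ref{slr} depends
on the rotational symmetry of the Sasaki metric. A bilipschitz change of metric
need not keep the asymptotic cones CAT(0), so our argument does not settle the
following.

\begin{question}
Is $\slr$ asymptotically CAT(0) for every left-invariant Riemannian metric?
\end{question}

\end{document}
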